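\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,dsfont,hyperref}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\id}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hN}{\hat{\mathcal{N}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{A short proof that indirect measurements track a slowly varying quantity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ballesteros, Fraas, Fr\"ohlich and Schubnel proved that repeated measurements close to a non-demolition measurement keep the state of a quantum system near an eigenspace of the measured quantity, with high probability at every late time. We give a proof of their theorem that takes about a page and uses only norm inequalities and Markov's inequality. Populations and coherences are controlled by a single estimate, and no large-deviation theory is needed. The argument dispenses with one of the two original hypotheses, and its error bound has the optimal order in the size of the perturbation.
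\end{abstract}

\section{Introduction: Aim and scope of this note}

A quantity $\mathcal N$ of a quantum system, say the number of electrons in a quantum dot, can be observed by scattering probes off the system and measuring the probes. If $\mathcal N$ is conserved, the state conditioned on the outcomes converges to an eigenstate of $\mathcal N$; see \cite{MK,BB}. In practice $\mathcal N$ is only approximately conserved. Does the state still stay near the eigenspaces of $\mathcal N$, however long the experiment has been running? The main result of Ballesteros, Fraas, Fr\"ohlich and Schubnel, the ``jump process'' theorem \cite[Theorem 4.2.2]{BFFS}, says that it does. The perturbation may be any small change of the measurement maps, and may depend on time and on all earlier outcomes.

The proof in \cite{BFFS} has four stages. Sanov's theorem is applied to suitable neighbourhoods of the outcome distributions, to control the populations of the eigenspaces in the unperturbed model. The true dynamics is then compared with the unperturbed one, protocol by protocol; this needs a lower bound on the probabilities of outcomes. Next, the coherences between eigenspaces are estimated separately. Finally, the exceptional sets are combined.

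We estimate the trace-norm distance to the most likely eigenspace directly. The proof rests on two observations.
\begin{enumerate}
\item[(A)] Without perturbation, the unnormalized state after a protocol $w$ is $C_w\rho C_w^*$, where $C_w$ is a function of $\mathcal N$. Compressing it to the eigenspace on which $|C_w|$ is largest changes it by at most twice the product of the two largest values of $|C_w|$. The sum of such products over $w$ factorizes.
\item[(B)] Once they are summed over protocols, the errors due to the perturbation add up linearly in time.
\end{enumerate}
The quantity we estimate is the norm of a \emph{linear} function of the unnormalized state, so (A) and (B) are joined by the triangle inequality.

These observations have precedents. The estimator, the comparison with the unperturbed dynamics on a finite window, and the constants $\delta_{\nu\nu'}$ below come from \cite{BFFS}, where those constants serve to bound the coherences. Observation (A) is an operator form of the Bhattacharyya bound on the error of a likelihood test \cite{Kailath}. Its closest relative is in the work of Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP}, who control a maximum-likelihood estimate of a quantum trajectory by the product of the two largest singular values of a product of Kraus operators. Observation (B) is the usual telescoping bound for errors in quantum circuits; see, e.g., \cite{AKN}.

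Among later results, \cite{CSR,ABP,BGP} prove exponential selection of a subspace for a fixed measurement, using Lyapunov functions built from square roots of populations; see also \cite{BAGG} for purification. These functions do not involve the coherences and are not Lipschitz, so adapting them to the present theorem would take further estimates. For special models much more is known, including convergence to a Markov jump process. Hamiltonian perturbations with non-degenerate $\mathcal N$ and Poisson measurement times are treated in \cite{BCFFS}, and diffusive models in \cite{BBCCNP}. We do not address such limits. What is offered here is a short argument for the theorem of \cite{BFFS} in its full generality.

Section 2 describes the models. The complete proof is in Sections \ref{mean} and \ref{jump}, and relies on none of the cited results. Section \ref{further} lists some by-products, which are verified in an appendix.

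\section{A family of models of repeated measurements}

\subsection{The non-demolition dynamics}

We follow the notation of \cite[Section 4]{BFFS}. The system has a Hilbert space $\mathcal H$ of arbitrary dimension. We write $\|\cdot\|$ for the trace norm and for the induced norm of maps on trace-class operators, and $\|\cdot\|_{\op}$ for the operator norm on $\mathcal H$. The quantity of interest is $\mathcal N=\sum_{\nu\in\Xi_\infty}\nu\,\Pi_\nu$, where the $\Pi_\nu$ are its spectral projections and $N:=|\Xi_\infty|<\infty$. We take $N\ge2$, since otherwise there is nothing to prove.

A probe measurement has outcomes $\xi$ in a finite set $\sigma_S$. In the non-demolition model, the outcome $\xi$ acts on states by
\begin{equation}
\tilde\Phi_\xi[\rho]=C_\xi\rho\,C_\xi^*,\qquad C_\xi=\sum_\nu c_\xi(\nu)\Pi_\nu .
\end{equation}
Here $p(\xi|\nu):=|c_\xi(\nu)|^2$ is a probability distribution on $\sigma_S$ for each $\nu$, so that $\sum_\xi C_\xi^*C_\xi=\id$. As in \cite{BFFS}, these distributions are pairwise distinct. Hence, for $\nu\ne\nu'$,
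\begin{equation}
\delta_{\nu\nu'}:=\sum_\xi|c_\xi(\nu)c_\xi(\nu')|
=1-\tfrac12\sum_\xi\big(|c_\xi(\nu)|-|c_\xi(\nu')|\big)^2<1 ,
\end{equation}
and the following sum over ordered pairs tends to $0$ exponentially fast as $r\to\infty$:
\begin{equation}
B_r:=\sum_{\nu\ne\nu'}\delta_{\nu\nu'}^{\,r}.
\end{equation}
For a finite word $w$ with letters in $\sigma_S$, let $|w|$ be its length and $c_w(\nu)$ the product of the numbers $c_\xi(\nu)$ over its letters. Put $C_w:=\sum_\nu c_w(\nu)\Pi_\nu$.

\subsection{The perturbed dynamics}

The true effect of the $k^{\rm th}$ measurement is a positive linear map $\Phi^{(k)}_{\underline\xi}$ on trace-class operators. It depends on the protocol $\underline\xi=(\xi_1,\xi_2,\dots)$ only through $\xi_1,\dots,\xi_k$, and $\sum_{\xi_k}\Phi^{(k)}_{\underline\xi}$ preserves the trace. An initial state $\omega$, with density matrix $\rho^{(0)}$, determines the law of the protocol and the conditioned states:
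\begin{equation}\label{law}
\mu_\omega(\xi_1,\dots,\xi_k)=\tr\big(\Phi^{(k)}_{\underline\xi}\circ\dots\circ\Phi^{(1)}_{\underline\xi}[\rho^{(0)}]\big),\qquad
\rho^{(k)}=\frac{\Phi^{(k)}_{\underline\xi}\circ\dots\circ\Phi^{(1)}_{\underline\xi}[\rho^{(0)}]}{\mu_\omega(\xi_1,\dots,\xi_k)} .
\end{equation}
Expectations with respect to $\mu_\omega$ are denoted by $\E$.

\begin{assumption}\label{ass}
There is a constant $d_1\ge0$ such that $\|\Phi^{(k)}_{\underline\xi}-\tilde\Phi_{\xi_k}\|\le d_1\|\tilde\Phi_{\xi_k}\|$ for all $k$ and $\underline\xi$.
\end{assumption}

This is item (i) of \cite[Assumption 4.1.1]{BFFS}. Item (ii) there requires $\tr(\tilde\Phi_\xi[\rho])\ge d_2\|\tilde\Phi_\xi\|$ for all density matrices $\rho$, with some $d_2>d_1$; we do not need it. Since $\|\tilde\Phi_\xi\|\le\|C_\xi\|_{\op}^2\le\sum_\nu p(\xi|\nu)$, Assumption \ref{ass} gives
\begin{equation}\label{eta}
\sum_{\xi_k}\big\|\Phi^{(k)}_{\underline\xi}-\tilde\Phi_{\xi_k}\big\|\ \le\ \eta:=d_1\sum_\xi\|\tilde\Phi_\xi\|\ \le\ Nd_1 .
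\end{equation}

\section{Tracking a slowly varying quantity}

\subsection{An estimate in the mean}\label{mean}

For each word $w$, fix a point $\hat\nu(w)\in\Xi_\infty$ at which $|c_w(\cdot)|$ is maximal, and set
\begin{equation}
\hN^{(k,k+r)}:=\hat\nu(\xi_{k+1},\dots,\xi_{k+r}).
\end{equation}
This is the maximum-likelihood estimator of $\mathcal N$ based on the last $r$ outcomes.

\begin{lemma}[Tracking in the mean]\label{key}
For all $k\ge0$, $r\ge1$ and $\rho^{(0)}$, writing $\hN=\hN^{(k,k+r)}$,
\begin{equation}\label{main}
\E\,\big\|\rho^{(k+r)}-\Pi_{\hN}\,\rho^{(k+r)}\,\Pi_{\hN}\big\|\ \le\ B_r+2r\eta .
\end{equation}
\end{lemma}

\begin{proof}
Condition on the first $k$ outcomes and write $\rho=\rho^{(k)}$. For a continuation $w=(\xi_{k+1},\dots,\xi_{k+j})$, consider the positive operators
\[
\rho_w:=\Phi^{(k+j)}_{\underline\xi}\circ\dots\circ\Phi^{(k+1)}_{\underline\xi}[\rho],\qquad
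\tilde\rho_w:=C_w\rho\,C_w^* .
\]
With $\Pi=\Pi_{\hat\nu(w)}$, define the linear map
\[
R_w[A]:=A-\Pi A\Pi=(\id-\Pi)A+\Pi A(\id-\Pi),\qquad \|R_w\|\le2 .
\]
By \eqref{law}, $w$ has conditional probability $\tr\rho_w$ and leads to the state $\rho_w/\tr\rho_w$. The normalizations cancel, so the conditional expectation to be bounded equals
\begin{equation}\label{split}
\sum_{|w|=r}\|R_w[\rho_w]\|\ \le\ \sum_{|w|=r}\|R_w[\tilde\rho_w]\|+2\sum_{|w|=r}\|\rho_w-\tilde\rho_w\| .
\end{equation}

(A) The numbers $\|C_w\|_{\op}$ and $\|(\id-\Pi)C_w\|_{\op}$ are values of $|c_w(\cdot)|$ at two \emph{different} points: the first at $\hat\nu(w)$, the second elsewhere. The second expression for $R_w$ therefore gives
\[
\|R_w[\tilde\rho_w]\|\le2\,\|C_w\|_{\op}\,\|(\id-\Pi)C_w\|_{\op}\le\sum_{\nu\ne\nu'}|c_w(\nu)c_w(\nu')| .
\]
The sum of $|c_w(\nu)c_w(\nu')|$ over all words of length $r$ factorizes and equals $\delta_{\nu\nu'}^{\,r}$. Thus
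\begin{equation}\label{A}
\sum_{|w|=r}\|R_w[\tilde\rho_w]\|\le B_r .
\end{equation}

(B) A self-adjoint trace-class operator $A=A_+-A_-$ satisfies $\sum_\xi\|\tilde\Phi_\xi[A]\|\le\sum_\xi\tr\,\tilde\Phi_\xi[A_++A_-]=\|A\|$. Appending a letter $\xi$ to a word $w$ of length $j$ gives
\[
\rho_{w\xi}-\tilde\rho_{w\xi}=\tilde\Phi_\xi[\rho_w-\tilde\rho_w]+\big(\Phi^{(k+j+1)}_{\underline\xi}-\tilde\Phi_\xi\big)[\rho_w],
\]
so that, by \eqref{eta}, $\sum_\xi\|\rho_{w\xi}-\tilde\rho_{w\xi}\|\le\|\rho_w-\tilde\rho_w\|+\eta\,\tr\rho_w$. Sum over $w$ and use $\sum_{|w|=j}\tr\rho_w=1$. Induction from the empty word yields
\begin{equation}\label{B}
\sum_{|w|=r}\|\rho_w-\tilde\rho_w\|\le r\eta .
\end{equation}
Insert \eqref{A} and \eqref{B} into \eqref{split}, and average over the first $k$ outcomes.
\end{proof}

\subsection{The jump process theorem}\label{jump}

We can now state \cite[Theorem 4.2.2]{BFFS}, with explicit thresholds for $r$ and $d_1$.

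\begin{theorem}[Jump process]\label{thm}
Let $\varepsilon\in(0,1]$, and choose $r_0\ge1$ with $B_{r_0}\le\varepsilon^2/2$. Suppose that Assumption \ref{ass} holds with $d_1\le\varepsilon^2/(4Nr_0)$. Then, for all $r\ge r_0$, all $k\ge0$ and every initial state,
\begin{align}
\mu_\omega\Big(\max_\nu\tr\big(\Pi_\nu\rho^{(k+r)}\big)\ge1-\varepsilon\Big)&\ge1-\varepsilon,\label{T1}\\
\mu_\omega\Big(\exists\,\nu:\ \big\|\rho^{(k+r)}-\Pi_\nu\rho^{(k+r)}\Pi_\nu\big\|\le\varepsilon\Big)&\ge1-\varepsilon.\label{T2}
\end{align}
\end{theorem}

In words, $\mathcal N$ very probably has an almost sharp value at any given time after $r_0$, although that value may change in the course of the experiment. The proof shows that the value can be read off from the last $r_0$ outcomes.

\begin{proof}
Put $n=k+r$ and $\Pi=\Pi_{\hN^{(n-r_0,n)}}$. Lemma \ref{key} and \eqref{eta} give
\[
\E\,\|\rho^{(n)}-\Pi\rho^{(n)}\Pi\|\le B_{r_0}+2r_0Nd_1\le\varepsilon^2,
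\]
and Markov's inequality gives \eqref{T2}. The event in \eqref{T2} is contained in the event in \eqref{T1}, because $1-\tr(\Pi_\nu\rho)=\tr(\rho-\Pi_\nu\rho\Pi_\nu)\le\|\rho-\Pi_\nu\rho\Pi_\nu\|$ for every density matrix $\rho$.
\end{proof}

\subsection{Further consequences}\label{further}

Nothing in this subsection is needed for Theorem \ref{thm}. We first recover the estimates from which \cite{BFFS} deduce the theorem.

The estimator in \cite{BFFS} minimizes the relative entropy of the empirical distribution of $w=(\xi_{k+1},\dots,\xi_{k+r})$ with respect to $p(\cdot|\nu)$. Up to a term independent of $\nu$, this entropy is $-r^{-1}\ln|c_w(\nu)|^2$. That estimator is therefore the same as ours.

\begin{corollary}[Fidelity of the estimator]\label{fid}
With $\hN=\hN^{(k,k+r)}$, for all $k\ge0$, $r\ge1$, $\nu$ and $\rho^{(0)}$,
\[
\E\,\tr\big((\id-\Pi_{\hN})\rho^{(k+r)}\big)\le B_r+r\eta,\qquad
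\big|\mu_\omega(\hN=\nu)-\E\,\tr(\Pi_\nu\rho^{(k)})\big|\le B_r+r\eta .
\]
\end{corollary}

This implies \cite[Lemma 4.2.1]{BFFS}, in which the perturbative error is $d_1d^{-r}/(1-d)$ with $d=d_2-d_1\in(0,1)$. Indeed, under item (ii) of the original assumption, $\eta\le d_1/d_2$, and $r/d_2\le\sum_{j=1}^rd^{-j}\le d^{-r}/(1-d)$.

For $d_1=0$ we recover the purification theorem of \cite{MK,BB}, in the form given in \cite[Theorem 3.3.1]{BFFS}.

\begin{corollary}[Purification]\label{pur}
Let $d_1=0$; here $\sigma_S$ may be countable. There is a random variable $\Theta$ with $\mu_\omega(\Theta=\nu)=\tr(\Pi_\nu\rho^{(0)})$ such that, almost surely and in trace norm,
\[
\rho^{(n)}\longrightarrow\frac{\Pi_\Theta\rho^{(0)}\Pi_\Theta}{\tr(\Pi_\Theta\rho^{(0)})}\qquad(n\to\infty).
\]
\end{corollary}

Finally, taking $r$ to be a large enough multiple of $\ln(1/d_1)$ makes the right side of \eqref{main} of order $d_1\ln(1/d_1)$ as $d_1\to0$. This order is familiar from the filtering of slowly switching Markov chains \cite{KZ}. An example of that kind shows that it cannot be improved under Assumption \ref{ass}.

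\begin{example}[Optimality]\label{opt}
Let $\mathcal H=\mathbb C^2$ and $\Xi_\infty=\sigma_S=\{\pm1\}$, with $p(\nu|\nu)=2/3$ and $p(-\nu|\nu)=1/3$. Let $F$ be the unitary that swaps the two basis eigenvectors of $\mathcal N$. For $0<\theta\le1/8$, set
\[
\Phi^{(k)}_{\underline\xi}[\rho]=\tilde\Phi_{\xi_k}\big[(1-\theta)\rho+\theta F\rho F\big].
\]
Assumption \ref{ass} holds with $d_1=2\theta$. With $m=\lfloor\log_2(1/\theta)\rfloor-2$, one has, for all $n\ge m$ and all $\rho^{(0)}$,
\[
\E\,\min_\nu\|\rho^{(n)}-\Pi_\nu\rho^{(n)}\Pi_\nu\|\ge m\theta/4 .
\]
\end{example}

\section{Appendix}

This appendix verifies the statements of Section \ref{further}.

\subsection{Proofs of Corollaries \ref{fid} and \ref{pur}}

Let $\mu(\cdot|\alpha)$ be the product measure with marginals $p(\cdot|\alpha)$. Since $|c_w(\alpha)|\le|c_w(\hat\nu(w))|$,
\begin{equation}\label{bh}
\mu\big(\hN^{(0,r)}\ne\alpha\,\big|\,\alpha\big)=\sum_{|w|=r,\ \hat\nu(w)\ne\alpha}|c_w(\alpha)|^2
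\le\sum_{|w|=r}\ \sum_{\nu\ne\alpha}|c_w(\alpha)c_w(\nu)|\le B_r .
\end{equation}

\begin{proof}[Proof of Corollary \ref{fid}]
Condition on the first $k$ outcomes, as in the proof of Lemma \ref{key}. The first inequality follows from \eqref{A}, \eqref{B} and
\[
\tr\big((\id-\Pi_{\hat\nu(w)})\rho_w\big)\le\|R_w[\tilde\rho_w]\|+\|\rho_w-\tilde\rho_w\| .
\]
For the second, \eqref{B} shows that the conditional probability of $\hN=\nu$ is within $r\eta$ of
\[
\sum_{|w|=r,\ \hat\nu(w)=\nu}\tr\tilde\rho_w=\sum_\alpha\tr(\Pi_\alpha\rho)\,\mu\big(\hN^{(0,r)}=\nu\,\big|\,\alpha\big).
\]
By \eqref{bh}, the last factor is within $B_r$ of $1$ if $\alpha=\nu$, and within $B_r$ of $0$ otherwise. So the sum is within $B_r$ of $\tr(\Pi_\nu\rho)$. Now average over the first $k$ outcomes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pur}]
Here $\rho_w=\tilde\rho_w$, and \eqref{A} and \eqref{bh} do not use that $\sigma_S$ is finite. Moreover, $\mu_\omega=\sum_\alpha\tr(\Pi_\alpha\rho^{(0)})\,\mu(\cdot|\alpha)$. By \eqref{bh} and the Borel--Cantelli lemma, $\hN^{(0,n)}=\alpha$ for all large $n$, $\mu(\cdot|\alpha)$-almost surely. Hence $\Theta:=\lim_n\hN^{(0,n)}$ exists $\mu_\omega$-almost surely and has the stated law. Since $\sum_nB_n<\infty$, \eqref{main} with $k=0$ and $\eta=0$ implies that $\|\rho^{(n)}-\Pi_\Theta\rho^{(n)}\Pi_\Theta\|\to0$ almost surely. Finally, $\Pi_\Theta\rho^{(n)}\Pi_\Theta$ is a scalar multiple of $\Pi_\Theta\rho^{(0)}\Pi_\Theta$, and its trace tends to $1$.
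\end{proof}

\subsection{Proof of the bound in Example \ref{opt}}

Let $(Y_j)$ be the Markov chain on $\{\pm1\}$ with $\mathbb P(Y_0=y)=\tr(\Pi_y\rho^{(0)})$ that flips with probability $\theta$ at each step. Given the chain, draw the $\xi_j$ independently with laws $p(\cdot|Y_j)$. By induction on $n$, every protocol $w$ of length $n$ satisfies $\mu_\omega(w)\,\tr(\Pi_y\rho^{(n)})=\mathbb P(w,Y_n=y)$.

Let $G_i$ be the event that exactly $i$ flips occur in the last $m$ steps. Fix $w$ and the path up to time $n-m$, with $Y_{n-m}=x$. The continuation that flips once and spends its last $j$ steps at $-x$ has at most $2^j\theta/(1-\theta)$ times the joint probability of the constant continuation. These ratios sum, over $1\le j\le m$, to at most $1$, because $2^{m+2}\theta\le1$. Hence
\[
\mathbb P(w,Y_{n-m}=x,G_1)\le\mathbb P(w,Y_{n-m}=x,G_0)\le\mathbb P(w,Y_n=x).
\]
The left side is also at most $\mathbb P(w,Y_n=-x)$, since one flip leads from $x$ to $-x$. Averaging over the two values of $x$ gives $\min_y\mathbb P(w,Y_n=y)\ge\frac12\mathbb P(w,G_1)$. Summing over $w$, and using $m\theta\le1/2$,
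\[
\E\,\min_y\tr(\Pi_y\rho^{(n)})\ge\tfrac12\,m\theta(1-\theta)^{m-1}\ge m\theta/4 .
\]
The claim follows, because $\|\rho^{(n)}-\Pi_\nu\rho^{(n)}\Pi_\nu\|\ge\tr(\Pi_{-\nu}\rho^{(n)})$. \qed

\end{document}
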